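\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
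\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fS}{\mathfrak{S}}

\title{Cuspidal Weyl sums over the shapes of cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that the cuspidal Weyl sums over the shapes of cubic
fields with discriminant of size $X$ are $O(X^{9/14-\delta})$, for an absolute
constant $\delta>0$. The previous bound, due to Hough, was $O(X^{2/3+\epsilon})$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a cubic field with ring of integers $\sO_K$. According to the sign of
the discriminant, $K\otimes\bR$ is isomorphic to $E=\bR^3$ or to
$E=\bR\times\bC$. Fix any linear identification of $E/\bR$ with $\bR^2$. The
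image of $\sO_K$ in $E/\bR$, scaled to covolume 1, is the \emph{shape}
$\Lambda_K$. It is a point of
\[
 \sX=\SL_2(\zed)\backslash\SL_2(\bR).
\]
There are six, respectively two, isomorphisms $K\otimes\bR\to E$. For a function
$\phi$ on $\sX$ we let $\phi(\Lambda_K)$ denote the average over these choices,
as in the generating series of \cite{H19}.

Terr \cite{T97} showed that the shapes equidistribute up to rotation, and
Bhargava and Harron \cite{BH16} extended this to degrees 4 and 5. Hough
\cite{H19} bounded the smoothed Weyl sums of cusp forms by $X^{2/3+\epsilon}$,
and Hough and Lee \cite{HL24} evaluated those of Eisenstein series with error
$X^{13/15+\epsilon}$. We lower the cuspidal exponent.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\phi$
be a cusp form on $\sX$ of any even weight which is a joint eigenfunction of the
Casimir and Hecke operators, and let $F\in C_c^\infty(\bR^+)$. Then for $X\ge2$,
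\[
 N_{3,\pm}(\phi,F,X):=\sum_{[K:\bQ]=3}\phi(\Lambda_K)
 F\left(\frac{\pm\Disc(K)}{X}\right)\ll_{\phi,F}X^{\frac9{14}-\delta}.
\]
\end{theorem}

In particular, for each sign, $\sum_K\phi(\Lambda_K)|\Disc(K)|^{-s}$ continues
holomorphically to $\operatorname{Re}s>\frac9{14}-\delta$. The constant $\delta$
is effective but small, and we have not computed it. The bound that one expects
is $X^{1/2+\epsilon}$, and our argument does not reach it.

The exponent $\frac23$ also arises in the untwisted count of cubic fields
\cite{BTT24}. There Ahlquist \cite{A26} has recently passed it, obtaining
$\frac23-\frac1{591}+\epsilon$ from a zero-free strip for Dedekind zeta
functions, and $\frac12+\epsilon$ for the smoothed count under the Generalized
Riemann Hypothesis. His method identifies the sum over the sieve modulus with a
partial sum of $1/\zeta_K(s)$. In the twisted problem that sum carries the shape
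of a varying suborder and has no Euler product. We use no information on zeros of
$L$-functions.

\subsection{Discussion of method}
Like \cite{BTT24} and \cite{A26}, we use the discriminant-reducing sieve of
Bhargava, Shankar and Tsimerman \cite{BST13}. It splits the Weyl sum into pieces
$S(Y)$, each a sum over rings of discriminant about $Y$ and over their subrings
of index about $(X/Y)^{1/2}$. Trivially $S(Y)\ll X^\epsilon(XY)^{1/2}$.

For large $Y$ we apply Poisson summation. Eisenstein's correspondence (see
\cite{B04}) turns the dual sum into a sum over solutions of $\fa^3\sim\fq$ in
class groups of quadratic orders; fibering over the quadratic resolvent is also
used in \cite{A26}. The twist depends on $\fa^2$ and the sieve weight on $\fq$.
We separate the two by a variance estimate for values of binary quadratic forms,
and obtain $S(Y)\ll X^{7/10+\epsilon}Y^{-1/5}$. The variance is computed in the
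manner of Schmidt \cite{S60}; see \cite{D13} for a related large sieve.

These two bounds meet at $Y=X^{2/7}$, where both equal $X^{9/14}$. To gain a
power there, we write the sieve weight as a sum over ideals of the cubic field
and reduce to linear and bilinear sums, in the spirit of \cite{DFI95} and
\cite{HB01}. As an ideal varies in its class, the shape varies through the
projections of a rank 3 lattice along its own vectors. That such projections
equidistribute goes back to Maass and Schmidt \cite{S98}. We prove cancellation
for most lattices, and show that the lattices coming from cubic fields do not
cluster. This last step is a version of Linnik's basic lemma, compare
\cite{ELMV11}. It uses pairs of $3\times3$ matrices as in \cite{B04}, and the
classical triple ratio of three flags, which plays a role similar to that of
Khayutin's invariants \cite{K19}.

\subsection*{Notation and conventions}
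The sign of the discriminant is fixed. Implied constants may depend on $\phi$,
$F$ and $\epsilon$, and $\epsilon$ may change from line to line.
\emph{Negligible} means $O(X^{-100})$. We write $e(x)=e^{2\pi ix}$, $\Nm$ for
norms, $\bE$ for averages over finite sets, and
$\lambda_1\le\lambda_2\le\cdots$ for successive minima. The Haar measure on
$\sX$ has mass 1. Functions on $\sX$ are regarded as scale invariant functions of
lattices in $\bR^2$. We replace $\phi$ by its average over $\Aut(E)$. For a
lattice $L\subset E$ containing 1, $\phi(L)$ is the value of $\phi$ at the image
of $L$ in $E/\bR$. When variables are separated by Mellin inversion, our bounds
depend polynomially on the Mellin variable, which we suppress.

\section{Cubic rings and binary cubic forms}
We refer to \cite{BST13} for the following facts. Cubic rings correspond to
$\GL_2(\zed)$-classes of integral binary cubic forms $y$, with the same
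discriminant $D(y)$ and the same automorphisms. If $\Lambda_y$ is the image of
the ring in $E/\bR$, then $y$ is the restriction to $\Lambda_y$ of a fixed real
cubic form, divided by the covolume of $\Lambda_y$. For square-free $q$, the
subrings of index $q$ correspond to the roots $r\in\bP^1(\zed/q)$ of $y$, and
have lattices $\zed r+q\Lambda_y$. The number $\omega_q(y)$ of roots satisfies
$\omega_p(y)\le3$ unless $p\mid y$. Hence
\begin{equation}\label{roots}
 \sum_{q\le x}\mu^2(q)\omega_q(y)\ll x^{1+\epsilon}|D(y)|^\epsilon.
\end{equation}

\begin{lemma}\label{counts}
There are $O(Y)$ cubic rings with $|D|\asymp Y$, of which $O(Y^{1/2+\epsilon})$
lie in $\zed^3$. The number of orders in cubic fields with $|D|\asymp Y$ such
that either $D$ has a square factor exceeding $Z^2$, or
$\lambda_1(\Lambda_y)\le Y^{1/4}/Z$, is $O(Y^{1+\epsilon}/Z)$.
\end{lemma}
\begin{proof}
The first bound is Davenport's. The orders of an \'etale cubic algebra $K$,
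counted by index, have generating series
$\zeta_K(s)\zeta(2s)\zeta(3s-1)/\zeta_K(2s)$ \cite{DW86}, so
$O(x^{1+\epsilon})$ of them have index at most $x$. By \cite[Lemma 3.3]{BBP10},
$O(Yq^{\epsilon-2})$ cubic fields with $|D|\le Y$ are totally ramified at all
primes dividing a square-free $q$. These facts give the claims about $\zed^3$ and
about square factors.

For the last claim, fix the minima dyadically, with
$\lambda_1\lambda_2\asymp Y^{1/2}$. In $\gg\lambda_2/\lambda_1$ bases of
$\Lambda_y$ the coefficients of $y$ are $O(\lambda_1^2/\lambda_2)$,
$O(\lambda_1)$, $O(\lambda_2)$, $O(\lambda_2^2/\lambda_1)$, and the first is
non-zero. So there are $O(\lambda_1^3\lambda_2)=O(\lambda_1^2Y^{1/2})$ classes.
\end{proof}

Take a smooth partition $1=\sum_YV(x/Y)$, with $Y$ running over powers of 2.
Summing over classes $y$ with discriminant of the given sign, put
\begin{multline}\label{SY}
 S(Y)=\sum_y\frac{V(|D(y)|/Y)}{|\Aut y|}\sum_{q,u,v\ge1}\mu(qv)\mu^2(quv)
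 F\left(\frac{q^2u^4v^4|D(y)|}{X}\right)\\
 \times\sum_{\substack{r\in\bP^1(\zed/qu)\\ y(r)\equiv0}}\phi(\zed r+q\Lambda_y).
\end{multline}

\begin{lemma}\label{sieve}
We have $N_{3,\pm}(\phi,F,X)=\sum_YS(Y)+O(X^{1/2})$. Each $y$ contributes
$O(X^\epsilon(X/Y)^{1/2})$ to $S(Y)$, so that $S(Y)\ll X^\epsilon(XY)^{1/2}$.
\end{lemma}
\begin{proof}
There are $O(X^{1/2})$ cyclic fields. The lattice of a reducible maximal ring has
a vector of length $O(1)$, so $\phi$ is negligible on it. We may therefore sum
over all maximal rings with weight $1/|\Aut|$. The indicator that a form $x$ is
maximal at $p$ equals
\[
 1-\#\{\text{overrings of index }p\}+\mathbf 1_{p\mid x}\,(\omega_p(x/p)-1),
\]
which is the identity of \cite[Section 9]{BST13}. Multiply over $p$, and let $y$
be the overring of index $q$ of $x/uv$. This gives the first claim, and the rest
follows from \eqref{roots}.
\end{proof}

\section{Estimates regarding automorphic forms}
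Let $\sA$ be the space of smooth vectors in the representation of $\GL_2(\bR)$
generated by $\phi$. Each $\psi\in\sA$ decays rapidly in the cusp, as do its
derivatives, and satisfies
\begin{equation}\label{cusp}
 \int_0^1\psi(\zed v+\zed(v'+tv))\,dt=0,\qquad
 \sum_{[\Lambda:\Lambda']=n}\psi(\Lambda')=\sqrt n\rho(n)\psi(\Lambda).
\end{equation}
The second formula also holds for superlattices. We use the Rankin--Selberg bound
$\sum_{n\le x}|\rho(n)|^2\ll x$, and $|\rho(p)|\le2p^{1/4}$, see \cite{I02}.

\begin{lemma}\label{functional}
Let $T$ be $\SO_2(\bR)$ or the positive diagonal subgroup of $\SL_2(\bR)$. There
are $\psi_1,\dots,\psi_4\in\sA$ and linear functionals
$\ell_i(\psi)\ll\|\psi\|_\infty$ such that every $T$-invariant functional
$\mathscr L$ on $\sA$ which is continuous in the sup norm satisfies
$\mathscr L(\psi)=\sum_i\ell_i(\psi)\mathscr L(\psi_i)$.
\end{lemma}
\begin{proof}
Under $\SL_2(\bR)$, $\sA$ has at most two irreducible constituents. On each, a
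rotation invariant functional is determined by its value in weight 0. The
diagonal subgroup is generated by the sum of the raising and lowering operators.
Invariance under it links the values in weights $n-2$ and $n+2$, so two values
determine all. Thus the functionals in question form a space of dimension at most
4. Take a basis $\ell_i$ and dual vectors $\psi_i$.
\end{proof}

Let $w\in C_c^\infty(\bR^3\setminus\{0\})$. For $b$ near its support, let
$\pi_b:\bR^3\to\bR^2$ be a linear map with kernel $\bR b$, depending smoothly on
$b$. For $\psi\in\sA$ and a lattice $L\subset\bR^3$ set
\[
 \widehat\Phi_L(\theta)=\sum_{b\in L}w(b)\psi(\pi_bL)e(\theta\cdot b).
\]

\begin{lemma}\label{fourier}
We have $\widehat\Phi_L(\theta)\ll\lambda_1(L)^{-2}$, and the same holds when $b$
is restricted to primitive vectors. If $L=B^{-1}\zed^3$ with $B\ge1$, then the
normalized $L^3$ norm of $\widehat\Phi_L$ over a period is
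$O(B^{3/2+\epsilon})$. The constants are polynomial, of absolute degree, in
bounds for $|b|^{\pm1}$ on the support of $w$ and for a fixed number of
derivatives of $w$, of $\pi_b$ and of a right inverse of $\pi_b$.
\end{lemma}
\begin{proof}
We may assume $\lambda_1(L)\ll1$. Write $L=R^{-2}L_0$ with $L_0$ of covolume 1.
Let $H(t)=\sum_{m\ge1}(2\pi m^2t-1)e^{-\pi m^2t}$. Differentiating the theta
transformation formula shows that $H(|\eta|^2)$ sums to 1 over the primitive
vectors of any plane lattice of covolume 1. Choose $\chi\in C_c^\infty(\bR)$
whose integer translates sum to 1. With $b=\eta\times\eta'$, put
\[
 W(\eta,\eta')=w(b)\,\psi\big(\pi_b\{x:\eta\cdot x,\ \eta'\cdot x\in\zed\}\big)
 H\Big(\frac{|\eta|^2}{|b|}\Big)\chi\Big(\frac{\eta\cdot\eta'}{|\eta|^2}\Big).
\]
This is a Schwartz function on $\bR^6$, by the decay of $H$ for large $\eta$ and
of $\psi$ for small $\eta$. By \eqref{cusp},
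$\int_\bR W(\eta,\eta'+t\eta)\,dt=0$. Hence its Fourier transform
$\widehat W(\eta,\xi)$ in $\eta'$ vanishes when $\eta\cdot\xi=0$. Put
$\vartheta=\theta/R^2$ and apply Poisson summation to
\[
 \Theta_L:=\sum_{\eta,\eta'\in L_0^*}W\Big(\frac\eta R,\frac{\eta'}R\Big)
 e(\vartheta\cdot(\eta\times\eta'))
 =R^3\sum_{\substack{\eta\in L_0^*,\ \xi\in L_0\\ \eta\cdot\xi\ne0}}
 \widehat W\Big(\frac\eta R,R(\xi-\vartheta\times\eta)\Big).
\]
By \eqref{cusp}, $\Theta_L$ is the sum $\widehat\Phi_L$ with vectors of content
$n$ weighted by $\sqrt n\rho(n)$. By Dirichlet inversion, both sums in the lemma
have the form $\sum_d\gamma(d)\Theta_{dL}$, with $\gamma$ multiplicative,
$|\gamma(p)|\le1+\sqrt p|\rho(p)|$ and $\gamma(p^j)\ll p$. Since
$\sum_{d\le x}|\gamma(d)|d^{-3/2}\ll x^\epsilon$, it suffices to bound
$\Theta_L$.

The arguments of $\widehat W$ run over $\wedge^2\Gamma$, where
\[
 \Gamma=\{(R^{-3/2}c,\ R^{1/2}(a-c\vartheta)):c\in\zed,\ a\in L_0^*\}
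\]
has covolume 1, and $\eta\cdot\xi$ is the Pfaffian. Let $\mu_1\le\dots\le\mu_4$
be the minima of $\Gamma$. Suppose that a vector with non-zero Pfaffian has
length at most $\Omega$, $\Omega\ge1$. Writing it in a reduced basis gives
$\mu_1\mu_4,\mu_2\mu_3\ll\Omega$. The number of vectors of length at most
$\Omega$ is then $\ll\prod_{i<j}(1+\Omega/\mu_i\mu_j)\ll\Omega^9\mu_4^2$. Thus
\[
 \Theta_L\ll R^3\mu_4^2\sum_{\Omega=1,2,4,\dots}\Omega^{-100}
 \mathbf 1_{\mu_1\mu_4\ll\Omega}.
\]
The dual of $\Gamma$ consists of the vectors
$(R^{3/2}(l+h\cdot\vartheta),R^{-1/2}h)$ with $l\in\zed$, $h\in L_0$. So
$\mu_4\ll R^{1/2}/\lambda_1(L_0)$, which gives the first claim.

Now let $L_0=\zed^3$, with $R$ large and $\Omega\le R^{1/4}$. If
$\mu_4\asymp1/t$ and $\mu_1\ll\Omega t$, then there are $c\ne0$, $a$, $h\neq0$
and $l$ with $h\cdot a+lc=0$ and
\[
 |c|\ll\Omega tR^{3/2},\quad|a-c\vartheta|\ll\Omega tR^{-1/2},\quad
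 |h|\ll tR^{1/2},\quad|l+h\cdot\vartheta|\ll tR^{-3/2}.
\]
The measure of such $\vartheta\in[0,1]^3$ is
\[
 \ll\sum_{c,h}c^2\gcd(h)\Big(\frac{\Omega tR^{-1/2}}{c}\Big)^2
 \frac{tR^{-3/2}}{|h|}\ll\Omega^3t^6.
\]
Summing over dyadic $t$ gives $\int|\Theta_L|^3d\vartheta\ll R^9\log R$.
\end{proof}

\section{Ideal classes of quadratic orders}
Let $C$ be $\bC$ or $\bR\times\bR$, and let $\Delta$ run over the discriminants
of the corresponding sign, with orders $\sO_\Delta\subset C$. All ideals are
invertible. Let $\sP_\Delta$ be the group of lattices $t\fa$, with
$t\in C^\times$ and $\fa$ an ideal, taken up to real scaling. We give it the
Haar measure which equals $ds$ along the flow $\fb\mapsto e^{s\sqrt\Delta}\fb$.
Let $f_\fb$ be the positive multiple of the norm form which is integral and
primitive on $\fb$.

Let $h_3(\Delta)$ be the size of the 3-torsion of $\sP_\Delta$, and $r_\Delta(k)$
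the number of integral ideals of norm $k$. Counting square roots of $\Delta$
gives $r_\Delta(k)\ll k^\epsilon d$, where $d^2$ is the largest square dividing
$(4k,\Delta)$. Also $h_3(\Delta)\ll|\Delta|^\epsilon h_3(\Delta_0)$ with
$\Delta_0$ fundamental, and $h_3(\Delta_0)$ has bounded mean \cite{DH71}. Hence,
for $M,k\le X^2$,
\begin{equation}\label{h3}
 \sum_{|\Delta|\le M^2}h_3(\Delta)r_\Delta(k)^2\ll X^\epsilon M^2,\qquad
 \sum_{\Delta\le M^2,\ \Delta=\square}h_3(\Delta)r_\Delta(k)\ll X^\epsilon M.
\end{equation}
For non-square $\Delta$, $|\Delta|\le X^2$, and lattices scaled to covolume 1,
\begin{equation}\label{qcusp}
 \vol\{\fb\in\sP_\Delta:\lambda_1(\fb)\le1/t\}\ll X^\epsilon t^{-2}.
\end{equation}
Indeed a short vector gives an ideal of norm $O(|\Delta|^{1/2}t^{-2})$, and each
ideal accounts for measure $O(|\Delta|^{-1/2}\log X)$. In particular
$\vol\sP_\Delta\ll X^\epsilon$. For square $\Delta$ there are
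$O(\sqrt\Delta)$ flow lines, and the part where $\lambda_1\ge1/X$ has measure
$O(X^\epsilon)$.

For a real form $f=f_1v_1^2+f_2v_1v_2+f_3v_2^2$ with $f_1>0$ and discriminant
$\Delta$, define $\iota_f:\bR^2\to C$ by
$\iota_f(v)=v_1+v_2(f_2+\sqrt\Delta)/2f_1$. Unfolding gives, with a constant
$c_0>0$ depending only on $C$,
\begin{equation}\label{unfold}
 \int_\sX\sum_fw(f)G(\iota_f\Lambda)\,d\Lambda
 =c_0\int_{\bR^3}w(f)\,\delta_0(\Disc f-\Delta)\,df\int_{\sP_\Delta}G.
\end{equation}
Here $\delta_0$ is the Dirac mass, and the sum is over the forms of discriminant
$\Delta$ which are integral and primitive on $\Lambda$.

\subsection{A variance estimate}
Let $|\alpha_q|\le1$ be supported on square-free $q\in[Q,2Q]$, and put
$\hat\alpha(x)=Q^{-1}\sum\alpha_qe(-qx)$. Let $\chi$ be a real smooth function of
integral 1 supported in a small neighborhood of 0. Define functions on
$\sP_\Delta$ by
\[
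 \Upsilon(\fb)=\sum_{\fq\subset\sO_\Delta}\alpha_{\Nm\fq}
 \sum_{s:\ e^{s\sqrt\Delta}\fq=\fb}M\chi(Ms),\qquad
 \Upsilon_P(\fb)=\frac Q{\zeta(2)}\sum_{c\le P}\fS_c(f_\fb),
\]
where, with $r$ running over primitive vectors modulo $c$,
\[
 \fS_c(f)=\sum_{a\in(\zed/c)^\times}\hat\alpha(a/c)\,\bE_r\,e(af(r)/c).
\]
Put $e_c=\sum_a|\hat\alpha(a/c)|^2$ and
$s_c=\sum_a|\hat\alpha(a/c)|\le\sqrt{ce_c}$. For $P\le\sqrt Q$ the large sieve
gives
\begin{equation}\label{ls}
 \sum_{c\le P}e_c\ll1,\qquad\sum_{c\le P}s_c\ll P.
\end{equation}
The Gauss sum bound $\fS_c(f_\fb)\ll s_cc^{\epsilon-1}(c,\Delta)^{1/2}$ then
gives $\Upsilon_P\ll X^\epsilon Q$. Multiplying $\fb$ by a square does not change
the genus of $f_\fb$, and so does not change $\Upsilon_P(\fb)$.

\begin{lemma}\label{variance}
If $X^\epsilon\sqrt Q\le M\le Q\le X$ and $0<P\le\sqrt Q$, then
\[
 \sum_{|\Delta|\le M^2,\ \Delta\ne\square}\ \int_{\sP_\Delta}|\Upsilon-\Upsilon_P|^2
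 \ll X^\epsilon Q^2\left(\frac{M^3}Q+\frac{M^2}P+\frac{PQ}M\right).
\]
\end{lemma}
\begin{proof}
Put $B^2=Q/M$. Take a smooth $w\ge0$ of integral 1, compactly supported in
$f_1>0$ and positive at $(1,0,f_3)$ for $|f_3|\le\frac14$. For $f$ in its support
and small $s$,
\[
 (x,s)\mapsto v=\sqrt{x/f_1}\,
 \exp\left(s\begin{pmatrix}-f_2&-2f_3\\2f_1&f_2\end{pmatrix}\right)
 \begin{pmatrix}1\\0\end{pmatrix}
\]
is an area preserving chart, smooth in $f$, with $f(v)=x$ and
$\iota_f(v)\in\bR^+e^{s\sqrt{\Disc f}}$. Let $W(f,v)$ be $\chi(s)$ times a cutoff
in $x$ equal to 1 on $[1,2]$. For $f$ integral on $\Lambda\in\sX$ put
\[
 U(\Lambda,f)=\frac{\zeta(2)}{B^2}\sum_{v\in\Lambda\text{ primitive}}
 \alpha_{f(v)}W(f/M,v/B),\qquad\fS=\sum_{c\le P}\fS_c.
\]
For primitive $f$, the correspondence
$\fq=f(v)\iota_f(v)^{-1}\iota_f\Lambda$ shows that
$U=\zeta(2)Q^{-1}\Upsilon(\iota_f\Lambda)$. Define
\[
 \langle G,G'\rangle=M^{-3}\int_{\lambda_1(\Lambda)\ge X^{-10}}
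 \sum_{f\text{ integral on }\Lambda}w(f/M)G\overline{G'}\,d\Lambda.
\]
The truncation affects neither $U$, which vanishes unless
$\lambda_1\gg1/B$, nor any form of non-square discriminant. By \eqref{unfold} and
positivity it suffices to prove
\begin{equation}\label{goal}
 \langle U-\fS,U-\fS\rangle\ll X^\epsilon(B^{-2}+P^{-1}+PB^2M^{-2}).
\end{equation}
Write $c^+=|\bP^1(\zed/c)|$. The mean of $|\fS_c|^2$ over all $f$ modulo $c$ is
\[
 m_c=\frac1{c^+}\,\bE_{t\in(\zed/c)^\times}\sum_a\hat\alpha(at^2/c)
 \overline{\hat\alpha(a/c)}\le\frac{e_c}c.
\]

\emph{The term $\langle U,U\rangle$.} The pairs $v'=\pm v$ give $O(B^{-2})$.
Otherwise let $n=v\wedge v'\ll B^2$ and $v'\equiv tv\bmod n\Lambda$. There is an
integral $f$ with $f(v)=q$, $f(v')=q'$ exactly when $q'\equiv t^2q\bmod n$. These
$f$ form a progression with difference $(v\wedge\cdot)(v'\wedge\cdot)$, of size
$B^2\le MX^{-\epsilon}$, so their sum is an integral up to a negligible error.
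Detect the congruence by additive characters. For fixed $n$ and $t$, the integral
over $\Lambda$ of the sum over $v,v'$ unfolds to the measure
$(\zeta(2)|n|)^{-1}\delta_0(v\wedge v'-n)\,dv\,dv'$. We obtain
\[
 \frac{\zeta(2)}{B^2}\sum_{c\le\sqrt Q}\ \sum_{n\ne0,\ c\mid n}
 \frac{\varphi(|n|)}{|n|}\,\Xi_c(n/B^2),
\]
where
\begin{gather*}
 \Xi_c(y)=Q^{-2}\sum_{q,q'}\alpha_q\overline{\alpha_{q'}}\,
 I\Big(\frac qQ,\frac{q'}Q,y\Big)\,\bE_t\sum_ae\Big(\frac{a(q'-t^2q)}c\Big),\\
 I(x,x',y)=\iiint w(f)\chi(s)\chi(s')\,
 \delta_0\Big(y-2\sqrt{xx'}\,\frac{\sinh((s'-s)\sqrt{\Disc f})}{\sqrt{\Disc f}}\Big)
 \,ds\,ds'df.
\end{gather*}
The function $I$ is smooth, is compactly supported in $y$, and has
$\int I\,dy=1$. Separating $x$ from $x'$ and applying the large sieve gives
$\sum_c\|\Xi_c\|_{C^1}\ll1$. Also $\int\Xi_c=c^+m_c$, and
$\sum_{n\le x,\,c\mid n}\varphi(n)/n=x/(\zeta(2)c^+)+O(\log(2+x))$. By partial
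summation,
\[
 \langle U,U\rangle=\sum_{c\le\sqrt Q}m_c+O(X^\epsilon B^{-2}).
\]

\emph{The term $\langle U,\fS\rangle$.} Fix $\Lambda$, one of the $O(B^2)$
vectors $v$, and $q=f(v)$. Then $f$ varies by $(v\wedge\cdot)l$, with $l$ an
integral linear form, and the weight is smooth in $l$ at scale $M/B$. Use a basis
of $\Lambda$ which begins with $v$. Poisson summation in $l$ leaves the vectors
$j\in\Lambda$ with
\[
 j\equiv(ar_1r_2,ar_2^2)\bmod c,\qquad|j|\le X^\epsilon cB/M.
\]
The vector $j=0$ forces $r_2\equiv0$ and contributes $m_c$. If $j\ne0$ has
content $g$, then $(r_2,c)=(g,c)$. So for each $a$ there are
$O(c^\epsilon(g,c))$ choices of $r_2$ and then at most $(g,c)$ of $r_1$. The mean
over $\Lambda$ of the number of such $j$ is $O(X^\epsilon(cB/Mg)^2)$. Hence
\[
 \langle U,\fS\rangle-\sum_{c\le P}m_c\ll X^\epsilon\sum_{c\le P}\frac{s_c}{c^2}
 \sum_g(g,c)^2\Big(\frac{cB}{Mg}\Big)^2\ll X^\epsilon\frac{PB^2}{M^2}.
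\]

\emph{The term $\langle\fS,\fS\rangle$.} The frequencies of $\fS_c$ are the
symmetric matrices $a\,rr^t/c$ modulo 1, and each has coefficient
$O(s_cc^{\epsilon-2})$. Let $g=(c,c')$. After Poisson summation in $f$, two
frequencies interact only if they differ by $k/[c,c']$, with $k$ integral and
$|k|\le X^{\epsilon/4}[c,c']/M$. The terms $k=0$ give $\sum_{c\le P}m_c$, up to
$O(X^{-1})$ from the truncation. In general $\det k$ is divisible by $cc'/g^2$
and is smaller than this, as $P\le MX^{-\epsilon}$. So $k$ is a multiple of
$vv^t$ for some $v\in\Lambda$. The mean number of such $k\ne0$ is
$O(X^\epsilon cc'/gM)$. Each $k$ determines $a\,rr^t$ modulo $c/g$, and hence
comes from $O(g^{2+\epsilon})$ pairs of frequencies. The total from $k\neq0$ is
\[
 \ll\frac{X^\epsilon}M\sum_{c,c'}\frac{s_cs_{c'}(c,c')}{cc'}
 \ll\frac{X^\epsilon}M\sum_ce_c\sum_{c'}\frac{(c,c')}{c'}
 \ll X^\epsilon B^{-2}.
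\]
Since $\sum_{P<c\le\sqrt Q}m_c\ll1/P$, the three evaluations give \eqref{goal}.
\end{proof}

\section{Treatment of the dual sum}
\begin{lemma}\label{dual}
If $Y\ge X^{2/7}$ then $S(Y)\ll X^{7/10+\epsilon}Y^{-1/5}$.
\end{lemma}
\begin{proof}
Put $Q=(X/Y)^{1/2}$ and $B=Y^{1/4}$. Then $B^2\ge Q^{2/5}$, and the claim is that
$S(Y)\ll X^\epsilon Q^{7/5}B^2$.

\emph{Poisson summation.} Separate the variables in $F$ in \eqref{SY}. For each
$p\mid qu$ detect $p\mid y(r)$ by additive characters. The trivial character
gives a factor $\rho(p)/\sqrt p$ if $p\mid q$, and $1+1/p$ if $p\mid u$. Hence
$S(Y)$ is a linear combination of the sums
\[
 \sE(m,u)=\sum_y\frac{V_1(|D(y)|/Y)}{|\Aut y|}\,\frac1n
 \sum_{r\in\bP^1(\zed/n)}\ \sum_{a\in(\zed/n)^\times}
 e\Big(\frac{ay(r)}n\Big)\phi(\zed r+m\Lambda_y),
\]
where $V_1\in C_c^\infty(\bR^+)$, $n=mu$ is square-free and $mu^2\ll Q$. The
coefficients are $O(X^\epsilon Q/mu^2)$.

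Unfold the sum over classes into an integral over $\Lambda\in\sX$ of a sum over
the real cubic forms $y$ integral on $\Lambda$. The weight becomes
$\phi_{y/B}(\zed r+m\Lambda)$, where $y\mapsto\phi_y\in\sA$ is smooth and
compactly supported. Its Fourier transform $z\mapsto\hat\phi_z\in\sA$ is a
Schwartz function on symmetric trilinear forms, where $(r\wedge\cdot)^3$ pairs
with $y$ to give $y(r)$. Thus
\[
 \sE(m,u)=\frac Yn\int_\sX\sum_z\hat\phi_{Bz/n}(\Lambda_m(z))\,d\Lambda,\qquad
 \Lambda_m(z)=\{v\in\Lambda:z(v,\Lambda,\Lambda)\subset m\zed\}.
\]
Here $z$ is integral on $\Lambda$, and $\Lambda_p(z)$ has index $p$ for every
$p\mid n$. The decay of cusp forms gives absolute convergence.

The form $z=0$ occurs only if $n=1$, and its integral vanishes. If
$z=a(v\wedge\cdot)^3$ with $v$ primitive, then $\Lambda_m(z)=\zed v+m\Lambda$.
Unfolding the sum over $v$ produces the vanishing integral in \eqref{cusp}. For
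the other singular $z$, $\Lambda$ has a basis $v,v'$ with $z(v,v,\cdot)=0$ and
with $z(v,v',v')$ a non-zero multiple of $n$. Then $|z|\gg n|v|$ and
$v\in\Lambda_m(z)$. So either $B|z|/n\gg B^{1/2}$ or
$\lambda_1(\Lambda_m(z))\le B^{-1/2}$, and these terms are negligible.

\emph{The non-singular terms.} Identify $\bR^2$ with $C$, and let $z_0(a,b,c)$ be
a fixed positive multiple of $\Tr(abc/\sqrt\Delta)$. Each non-singular $z$ lies
in $\bR^+\SL_2(\bR)z_0$ for one of the two algebras $C$. Suppose that
$z\in\bR^+z_0$ is integral on $\Lambda$. Its Hessian $\det z(v,\cdot,\cdot)$ is
integral and proportional to the norm form. So $\Lambda=\beta\fa_0$ for an ideal
$\fa_0$ of a unique $\sO_\Delta$, and
$z(\beta a,\beta b,\beta c)=\Tr(\xi abc/\sqrt\Delta)$ with
$\xi\in\bR^+\beta^3$. Integrality says that $\fq=\xi\fa_0^3$ is an integral
ideal. In this way the pairs $(z,\Lambda)$ correspond to the triples
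$(\Delta,\fq,\fa)$ with $\fa\in\sP_\Delta$ and $\fa^3=\fq$ in $\sP_\Delta$. The
Hessian is $\pm\Nm\fq\cdot f_\fa$, and up to scaling
\[
 \Lambda_m(z)=\fa^{-2}(m^{-1}\fq\cap\sO_\Delta).
\]
The condition at $p\mid n$ is that $p\mid\Nm\fq$ and
$\fq\not\subset p\sO_\Delta$. So the non-singular part of $\sE(m,u)$ is
\[
 \frac Yn\sum_{\Delta,\fq,\fa}\psi_\tau\big(\fa^{-2}(m^{-1}\fq\cap\sO_\Delta)\big),
 \qquad\tau=\frac{|\Delta|\Nm\fq^2\,Y}{n^4},
\]
where, for suitable normalizations,
$\psi_\tau(\Lambda')=\int_{\SL_2(\bR)}\hat\phi_{\tau^{1/4}gz_0}(g\Lambda')\,dg$.
As $z_0$ has no repeated root, $|gz_0|\gg\|g\|$. The set $\|g\|\le x$ has measure
$O(x^2)$, and each derivative in $\Lambda'$ costs $\|g\|^2$. Hence the
derivatives of order $i$ of $\psi_\tau\in\sA$ are
$O_A(\tau^{-(1+i)/2}(1+\tau)^{-A})$. The same holds after applying any power of
$\tau\partial_\tau$.

Write $\Nm\fq=muj$, $g=(m,j)$, $m=gm'$ and $k=guj$. Then $(m',k)=1$, so
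$\fq=\fk\fq'$ with $\Nm\fk=k$ and $\Nm\fq'=m'$. Also
$m^{-1}\fq\cap\sO_\Delta$ equals $\fk':=g^{-1}\fk\cap\sO_\Delta$, which need not
be invertible. Fix $u,j,g$, restrict to $m'\in[Q',2Q']$, and localize smoothly to
$|\Delta|\asymp M_1^2$. Then
\[
 Q'gu^2\ll Q,\qquad\tau\asymp(M_1/M_0)^2,\quad\text{where}\quad
 M_0=\frac{Q'gu}{jB^2}.
\]
We may assume $M_1\le X^\epsilon M_0$. After Mellin inversion in $\tau$ we are
left with
\[
 T=\sum_\Delta V_2\Big(\frac{|\Delta|}{M_1^2}\Big)\sum_{\fq'}\alpha_{\Nm\fq'}G(\fq'),
 \qquad G(\fb)=\sum_\fk\sum_{\fa^3=\fk\fb}\psi(\fk'\fa^{-2}).
\]
Here $|\alpha|\le1$ is independent of $\Delta$, and the derivatives of order $i$
of $\psi\in\sA$ are $O((M_0/M_1)^{1+i})$. The coefficient of $T$ in $S(Y)$ is
$O(X^\epsilon QY/Q'^2g^2u^3)$. It therefore suffices to show that
\begin{equation}\label{Tgoal}
 T\ll X^\epsilon M_0Q'H,\qquad H=Q^{2/5}gu,
\end{equation}
since each $T$ then contributes $O(X^\epsilon Q^{7/5}B^2/uj)$, and $g\mid j$.

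By \eqref{h3}, $T\ll X^\epsilon M_0M_1Q'$, and the square $\Delta$ contribute
$O(X^\epsilon M_0Q')$. So we omit the squares and assume $M_0\ge H$. Then
$Q'\ge jQ^{4/5}$, $Q\gg X^{1/7}$ and $M_0\ll Q^{3/5}/j$. Put
$M=X^{2\epsilon}\max(M_0,\sqrt{Q'})$ and $P=(M/H)^2$. In both cases of the
maximum,
\[
 jM^2\ll X^\epsilon Q^{6/5},\qquad M^3/Q'\ll X^\epsilon H^2.
\]
Hence $M\le Q'$, $P\le\sqrt{Q'}$, $PQ'/M\ll X^\epsilon H^2$ and
$kP\ll X^\epsilon H$. Lemma \ref{variance}, with $Q'$ in place of $Q$, gives
\begin{equation}\label{var2}
 \sum_\Delta\int|\Upsilon-\Upsilon_{P/t^2}|^2\ll X^\epsilon(tQ'H)^2\qquad(t\ge1).
\end{equation}
Each derivative of $G$ along the flow costs $O(M_0)$. Choose $\chi$ with
sufficiently many vanishing moments. By Taylor's theorem,
$\sum\alpha_{\Nm\fq'}G(\fq')=\int G\Upsilon$ up to a negligible error. By
\eqref{h3}, $\sum_\Delta\int|G|^2\ll X^\epsilon M_0^2$. So by \eqref{var2} and
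Cauchy--Schwarz we may replace $\Upsilon$ by $\Upsilon_P$.

\emph{The main term.} Since $\Upsilon_P$ is invariant under squares,
\[
 \int G\Upsilon_P=3\sum_\fk\int_{\sP_\Delta}\psi(\fk'\fa^2)\Upsilon_P(\fk\fa)\,d\fa.
\]
As a functional of $\psi$ this is invariant under the flow. By Lemma
\ref{functional} we may replace $\psi$ by a fixed vector, at the cost of a factor
$M_0/M_1$. We must then bound the sum over $\Delta$ by $X^\epsilon M_1Q'H$. By
\eqref{unfold}, that sum is
\[
 \frac1{M_1}\int_\sX\sum_fw(f/M_1)\sum_\fk\psi(\fk'\fa^2)\Upsilon_P(\fk\fa)\,d\Lambda,
 \qquad\fa=\iota_f\Lambda,
\]
for a smooth $w$ of compact support in $\Disc f\neq0$. Consider the part where
$\lambda_1(\Lambda)\asymp1/t$, for dyadic $t\ge1$. There we may replace $P$ by
$P/t^2$. Indeed, by Cauchy--Schwarz, \eqref{h3}, \eqref{qcusp} and \eqref{var2},
the error is $O(X^\epsilon(M_1/t)\cdot tQ'H)$. Nothing remains unless $t^2\le P$,
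and then we restore the square discriminants at a cost of $O(X^\epsilon M_1Q')$.

Fix $\Lambda$, and write $\fk\fa=\iota_f\Lambda'$, where $\Lambda'$ is one of the
$O(k^{1+\epsilon})$ sublattices of index $k$. In a suitable basis of $\Lambda$,
$\Lambda'=d\langle e_1,k_1e_2\rangle$ with $(d,gu)=1$. The conditions on $f$ are
that $f|_\Lambda$ and $k^{-1}f|_{\Lambda'}$ are integral and primitive. We have
$\fk'\fa=d\,\iota_f\langle e_1,(k_1/g)e_2\rangle$. Define a linear map $\pi_f$
from quadratic forms to $C$ by
\[
 \pi_f\big((v\wedge\cdot)(v'\wedge\cdot)\big)=\iota_f(v)\iota_f(v').
\]
Its kernel is $\bR f$. Also $\fk'\fa^2=d\,\pi_fL$, where $L$ is the lattice of
integral forms whose value at $e_1$ is divisible by $k_1/g$. We have $f\in L$ and
$\lambda_1(L)\gg t^{-2}$.

By inclusion--exclusion over the primes dividing $k$, the conditions on $f$ are
expressed by primitivity in $L$ together with $O(k^\epsilon)$ indicators of
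sublattices of $L$. Each such indicator is an average of characters of $L$. By
\eqref{ls}, $\Upsilon_{P/t^2}(\fk\fa)$ is a combination of characters of $f$ with
total mass $O(Q'P/t^2)$. Lemma \ref{fourier}, applied to $L/M_1$, bounds each
resulting sum over $f$ by $O(M_1^2t^4)$. The total is
\[
 \ll X^\epsilon M_1^{-1}\cdot t^{-2}\cdot k\cdot\frac{Q'P}{t^2}\cdot M_1^2t^4
 \ll X^\epsilon M_1Q'H.
\]
This proves \eqref{Tgoal}.
\end{proof}

\section{Lattices in cubic fields}
From now on $B=X^{1/14}$ and $Z=X^\kappa$, where $\kappa>0$ is a small absolute
constant. We write $A\lesssim A'$ if $A\ll Z^cA'$ with $c$ absolute and
independent of $\kappa$, and $A\approx A'$ if $A\lesssim A'\lesssim A$. Divisor
functions and logarithms are $\lesssim1$.

Several times we find that the terms of a sum in which some quantity exceeds
$1/\eta$ contribute $\lesssim\eta^{1/2}$ times the trivial bound. Taking
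$\eta=Z^{-c}$ with $c$ large saves any prescribed power of $Z$ on these terms. We
then say that they are \emph{discarded}. In the remaining terms the quantity is
$\lesssim1$. There are finitely many such steps, each $c$ is chosen after the
preceding ones, and $\kappa$ is chosen last.

Let $\sF$ be a set of pairwise non-isomorphic, non-Galois cubic fields
$K\subset E$ with the following properties. The discriminant satisfies
$|D|\approx B^4$, its largest square factor is $\lesssim1$, and $\sO_K$ has a
basis of elements of size $\lesssim B$. Then $|\sF|\lesssim B^4$. In a suitable
basis the cubic form of $\sO_K$ has coefficients $\lesssim B$ and leading
coefficient $\approx B$. Its root $\theta\in K$ has conjugates $\lesssim1$, and
the denominator ideal $\fd$ of $\theta$ has norm $\approx B$.

Let $\sP_K$ be the set of lattices $\fe=t\fa\subset E$, with $t\in E^\times$ and
$\fa$ an ideal of $\sO_K$, such that $\Nm\fe=|\Nm t|\Nm\fa=B^{-2}$. They have
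covolume $\approx1$. A fixed Haar measure on $\{|\Nm t|=1\}$ gives a measure on
$\sP_K$. It is preserved, after scaling, by multiplication by an ideal and by
passing to the trace dual $\fe^*$. As in \eqref{qcusp},
\begin{equation}\label{ccusp}
 \vol\{\fe:\lambda_1(\fe)\le\eta\}\lesssim\eta^3B^2,\qquad
 \#\{\beta\in\fe:|\beta|\ll J^{1/3}\}\lesssim J\lambda_1(\fe)^{-2}\quad(J\ge1).
\end{equation}
The second bound is the usual one in terms of successive minima. We call a basis
\emph{balanced} if, after scaling to covolume 1, its matrix $g$ has
$\|g^{\pm1}\|\lesssim1$. A lattice is balanced if it has such a basis.

A \emph{model} is a subring $\sO\subset M_3(\zed)$ which gives the action of
$\sO_K$, $K\in\sF$, in a balanced basis of some $\fe\in\sP_K$ for which $\fd\fe$
is also balanced. A unit ball in $\sP_K$ gives $\lesssim1$ models, and each model
comes from a set of measure $\lesssim1$. Let the columns of $A_2$ be a balanced
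basis of $\fd\fe\subset\fe=\zed^3$, and put $A_1=\theta A_2$. These are invertible
matrices with integer entries $\lesssim B^{1/3}$, and $A_1A_2^{-1}$ determines
$\sO$. So there are $\lesssim B^6$ models. For each model we fix one choice of
$\fe$, of its basis, and of $(A_1,A_2)$.

\subsection{Counting flags}
Fix $K\in\sF$, with embeddings $\sigma_1,\sigma_2,\sigma_3$. A \emph{triple}
consists of fractional ideals $\fm,\fv$ and a non-zero $\xi$ in the kernel of
multiplication $\fm\otimes_\zed\fv\to K$. Triples are taken up to the action of
$K^\times\times K^\times$. Let $d(\xi)$ be the absolute determinant of $\xi$ in
bases of $\fm$ and $\fv$, and put $\xi_{ij}=(\sigma_i\otimes\sigma_j)\xi$. Then
$\xi_{ii}=0$, while the six other entries are conjugate and non-zero. The numbers
\[
 \alpha=\frac{\xi_{12}\xi_{23}\xi_{31}}{\Nm\fm\,\Nm\fv},\qquad
 \alpha'=\frac{\xi_{21}\xi_{32}\xi_{13}}{\Nm\fm\,\Nm\fv}
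\]
are conjugate non-zero integers of $\bQ(\sqrt D)$. Expanding $\det(\xi_{ij})$
gives $|\alpha+\alpha'|=d(\xi)|D|$.

For $\mathbf m\in\bP^2(K)$, let $H(\mathbf m)=\prod_i|\sigma_i\mathbf m|/\Nm\fm$,
where $\fm$ is the ideal generated by the coordinates. Call $\mathbf m$
\emph{generic} if its coordinates are linearly independent over $\bQ$.

\begin{lemma}\label{flags}
Let $T\le X$. For each $d\ge0$ there are $\lesssim T/B^2$ triples with
$d(\xi)=d$ and $|\alpha|,|\alpha'|\le T$. There are $\lesssim T^2/B^6$ pairs of
generic points $\mathbf m,\mathbf v\in\bP^2(K)$ with $\mathbf m\cdot\mathbf v=0$
and $H(\mathbf m)H(\mathbf v)\le T$.
\end{lemma}
\begin{proof}
For given $d$ there are $\lesssim T/B^2$ values of $\alpha$. We show that each
comes from $\lesssim1$ triples. For two triples with the same $\alpha$, the
ratios $\zeta_{ij}=\xi'_{ij}/\xi_{ij}$ satisfy
$\zeta_{12}\zeta_{23}\zeta_{31}=\zeta_{21}\zeta_{32}\zeta_{13}$. So they are the
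off-diagonal entries of a unique matrix of rank 1. By uniqueness this matrix is
Galois equivariant, and hence equals $s\otimes t$ with $s,t\in K^\times$. We may
thus assume $\xi'=\xi$. In the Galois closure, the integral ideal
$\xi_{12}(\sigma_1\fm\cdot\sigma_2\fv)^{-1}$ divides $\alpha$, so it has
$\lesssim1$ possible values. If it agrees for the two triples, then
$\sigma_1(\fm/\fm')=\sigma_2(\fv'/\fv)$. This ideal is fixed by two
transpositions, so it is a rational multiple of one of at most $6^{\omega(D)}$
ideals. Rational multiples are absorbed by $(s,t)=(c,1/c)$. This proves the first
claim.

A pair $(\mathbf m,\mathbf v)$ gives a triple, with $\xi=\sum m_i\otimes v_i$ and
$|\alpha|,|\alpha'|\le T$. Here $d=d_1d_2$, where $d_1,d_2$ are the indices of
the $\zed$-spans of the coordinates in $\fm$ and $\fv$. Fix the triple. The span
of $\mathbf m$ contains the image of $\xi:\operatorname{Hom}(\fv,\zed)\to\fm$,
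which has index $d$. By Birkhoff's formula \cite{B94}, an abelian $p$-group of
type $(a_1,a_2,a_3)$, $a_1\ge a_2\ge a_3$, has $O(a_1^3p^{a_2+a_3})$ subgroups.
So there are $\lesssim d/\operatorname{rad}(d)$ choices for the span, where
$\operatorname{rad}(d)=\prod_{p\mid d}p$. Each choice determines the span of
$\mathbf v$, and then either of the bases $\mathbf m$, $\mathbf v$ determines the
other.

The six ratios $|\sigma_i\mathbf m||\sigma_j\mathbf v|/|\xi_{ij}|$, $i\neq j$,
are at least 1 and have product at most $T^2$, and $1\le H(\mathbf m)\le T$. So
there are $\lesssim1$ choices for the dyadic sizes of all $|\sigma_i\mathbf m|$
and $|\sigma_j\mathbf v|$. A rank 3 lattice of covolume 1 has $O(x^6)$ bases of
length at most $x$, because the ball of norm $x$ in $\SL_3(\bR)$ has measure
$O(x^6)$. Rescale the coordinates of $E$ by the $|\sigma_i\mathbf m|$. We find
$\lesssim(H(\mathbf m)/d_1B^2)^2$ choices of $\mathbf m$, and likewise
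$\lesssim(H(\mathbf v)/d_2B^2)^2$ choices of $\mathbf v$. The smaller number is
$\lesssim T/dB^4$. In total there are
\[
 \lesssim\sum_{1\le d\le X}\frac T{B^2}\cdot\frac d{\operatorname{rad}(d)}\cdot
 \frac T{dB^4}\lesssim\frac{T^2}{B^6}
\]
pairs, since $\sum_{d\le X}1/\operatorname{rad}(d)\ll X^\epsilon$.
\end{proof}

\subsection{Models with a common sublattice}
An \emph{incidence} of level $N$ is a pair $(\sO,W)$, where $\sO$ is a model and
$W=\fn\zed^3$ for an ideal $\fn$ of $\sO$ of square-free norm $\approx N$. There
are $\lesssim B^6N$ incidences. Put
\[
 \sE(N)=\begin{cases}1+N/B^2,&1\le N\le B^{3.1},\\
 B^{10/3}N^{-2/3},&B^{3.1}<N\le B^{3.5}.\end{cases}
\]

\begin{lemma}\label{basic}
After discarding some incidences, the number $m(W)$ of those which remain at $W$
satisfies $\sum_Wm(W)^2\lesssim\sE(N)B^{12}/N$.
\end{lemma}
\begin{proof}
We count pairs of incidences $(\sO,W)$, $(\sO',W)$. Those with $\sO=\sO'$ number
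$\lesssim B^6N$, which is acceptable. Let $\sO\ne\sO'$. Identify $\zed^3$ with
the lattice $\fe$ of $\sO$, so that $W=\fn\fe$. The columns of the matrices
$A_1',A_2'$ of $\sO'$ become vectors $\mathbf v_1,\mathbf v_2\in\fe^3$. Put
$\mathbf m=\mathbf v_1\times\mathbf v_2$. If $\mathbf m=0$, then
$A_1'A_2'^{-1}\in\sO\otimes\bQ$, which forces $\sO'=\sO$. At each prime of $\sO'$
one of $\theta'^{\pm1}$ is integral, and $W$ is stable under $\sO'$. So the
images of $\mathbf v_1$ and $\mathbf v_2$ in $(\fe/W)^3$ are proportional modulo
each prime. Hence
\begin{equation}\label{minors}
 0\ne\mathbf m\in(\fn\fe^2)^3,\qquad|\mathbf m|\lesssim B^{2/3}.
\end{equation}
By the divisor bound, two distinct models share $\lesssim1$ lattices $W$.

\emph{The case $N\le B^{3.1}$.} Call two models related if their matrices
$A_1,A_2$ agree in the first two columns. Each model is related to
$\lesssim B^2$ others, so there are $\lesssim B^8$ pairs of distinct related
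incidences with the same $W$. After discarding, each incidence shares its lattice
$W$ with $\lesssim1+B^2/N$ related models.

Fix $\sO$. There are $\lesssim B^4$ choices for the first two columns of
$A_1',A_2'$, and they determine $m_3$. If $m_3\ne0$, then \eqref{minors} leaves
$\lesssim1$ choices of $W$, and then $\lesssim1+B^2/N$ choices of $\sO'$. The
equation $m_3=0$ equates two products of non-zero elements of $\fe$, so it has
$\lesssim B^2$ solutions by the divisor bound. For each there are $\lesssim B^2$
choices of the third columns and $\lesssim1$ of $W$. The total is
$\lesssim B^{10}(1+B^2/N)$, as claimed.

\emph{The case $N>B^{3.1}$.} By \eqref{ccusp}, the number of $\fn$ for which
$\fn^{-1}$, after scaling, lies in a unit ball about $\mathfrak c\in\sP_K$ is
$\lesssim\lambda_1(\mathfrak c)^{-2}N/B^2$. We may therefore discard the $\fn$
for which $\fn^{-1}$ is not balanced.

Next we remove the incidences for which the kernel of
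$\fn\fe^2\otimes\fe\to E$ contains some $\xi\ne0$ with $|\xi|\lesssim B$ and
$d(\xi)=0$. Such a $\xi$ gives a triple with $|\alpha|\lesssim B^9/N$. By Lemma
\ref{flags} there are $\lesssim B^7/N$ of these for each field. Given the triple
$(\fm,\fv,\xi)$, write $\fn\fe^2=t\fm$ and $\fe=t'\fv$. The six numbers
$|t_it_j'\xi_{ij}|$ are at most $X$ and have product at least $1/X$. This
confines $\fe$ and the scaled $\fn^{-1}$ to $\lesssim1$ unit balls, which gives
$\lesssim N/B^2$ incidences. In all we remove $\lesssim B^9\le B^{-0.1}B^6N$
incidences.

Now let $(\sO,W)$ be a remaining incidence, and consider
$\mathscr K=\{\mathbf v\in\fe^3:\mathbf m\cdot\mathbf v=0\}$. This is a lattice
of rank 6 and covolume $\approx H(\mathbf m)$. For $\mathbf v\in\mathscr K$ of
length $\lesssim B^{1/3}$, the tensor $\sum m_i\otimes v_i$ is zero or has
non-zero determinant. Since $\mathbf v_1$ is generic, it follows that $\mathbf m$
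is generic, and then that a shortest vector $\mathbf v$ of $\mathscr K$ is
generic. Restrict to $H(\mathbf m)\asymp H_1$, $H(\mathbf v)\asymp H_2$ and
$|\mathbf v|\asymp\lambda$. By genericity and \eqref{minors},
$B^2\lesssim H_1\lesssim B^6/N$.

The coordinates of $\mathbf v$ generate a submodule of index
$\ll\lambda^3B^2/H_2$ in $\fe$. So the projective point $\mathbf v$ is compatible
with $\lesssim\lambda^3B^2/H_2$ models. By Lemma \ref{flags}, the number of
pairs $(\sO,\mathbf m)$, with $\mathbf m\in\bP^2(K)$, is for each field
\begin{equation}\label{pairs}
 \lesssim\frac{(H_1H_2)^2}{B^6}\cdot\frac{\lambda^3B^2}{H_2}
 \lesssim\frac{H_1^2\lambda^6}{B^2}.
\end{equation}

Let $\lambda_i$ be the minima of $\mathscr K$. Four independent vectors of
$\mathscr K$ span it over $K$, and $\sO_K$ has a basis of size $\lesssim B$.
Hence $\lambda_6\lesssim B\lambda_4$. With $\prod\lambda_i\approx H_1$ this gives
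\[
 \lambda_4^6\gtrsim H_1/B^2,\qquad(\lambda_4\lambda_5)^3\gtrsim H_1/B,\qquad
 (\lambda_4\lambda_5\lambda_6)^2\gtrsim H_1.
\]
The number of vectors of $\mathscr K$ of length $\lesssim B^{1/3}$ is therefore
\[
 \lesssim\prod_i(1+B^{1/3}/\lambda_i)\lesssim B\lambda^{-3}(B^4/H_1)^{1/6}.
\]
Two such vectors $\mathbf v_1,\mathbf v_2$ determine $\sO'$. Multiplying the
square of this bound by \eqref{pairs} and by $|\sF|$ gives
$\lesssim B^{16/3}H_1^{5/3}\lesssim B^{46/3}N^{-5/3}$, as claimed.
\end{proof}

\section{Treatment of the critical range}
For each $K\in\sF$, choose arbitrarily a positive integer $\ell\lesssim1$ and an
order $R\supset\ell\sO_K$. For an integral ideal $\fq$ of $\sO_K$ put
$\phi_R(\fq)=\phi(R+\ell\fq^{-1})$ if $\fq$ is prime to $\ell$, and
$\phi_R(\fq)=0$ otherwise.

\begin{lemma}\label{sums}
Fix $A>0$, and let $\kappa$ be small in terms of $A$. Let $Q_1N\approx B^5$, and
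let $V\in C_c^\infty(\bR^+)$. If $N\le B^{2.56}$ then
\[
 \sum_{K\in\sF}\sum_{\Nm\fn_1\asymp N}\Big|\sum_\fq V\Big(\frac{\Nm\fq}{Q_1}\Big)
 \phi_R(\fq\fn_1)\Big|\ll B^4Q_1NZ^{-A}.
\]
If $B^{0.1}\le N\le B^{1.7}$ then
\[
 \sum_{K\in\sF}\sum_{\Nm\fn_1,\Nm\fn_2\asymp N}\Big|\sum_\fq
 V\Big(\frac{\Nm\fq}{Q_1}\Big)\phi_R(\fq\fn_1)\overline{\phi_R(\fq\fn_2)}\Big|
 \ll B^4Q_1N^2Z^{-A}.
\]
\end{lemma}
\begin{proof}
Let $j=1,2$ be the number of ideals $\fn_i$. Put $J=Q_1/B^2\approx B^3/N$, so
that the trivial bound is $\approx B^6JN^j$. For a suitable
$w\in C_c^\infty(E^\times)$ and any function $G$ on ideals,
\[
 \sum_\fq V(\Nm\fq/Q_1)G(\fq)
 =\int_{\sP_K}\sum_{\beta\in\fe}w(\beta/J^{1/3})G(\beta\fe^{-1})\,d\fe.
\]
Using \eqref{ccusp}, discard the $\fe$ which are not balanced, and then those for
which $\fd\fe^*$ or $\fn_1^{-1}\fe$ is not balanced. Write
$\fn_i=\fg_i\fn_i'$, where $\prod\fg_i$ has square-full norm and
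$\fn=\prod\fn_i'$ has square-free norm $n=\prod n_i$ prime to it. After
discarding, $\Nm\fg_i\lesssim1$.

Write $\fe=g\zed^3$ in a balanced basis. The dual basis gives a model, and
$W=\fn\fe^*$ gives an incidence of level $N^j$. Each incidence occurs with total
weight $\lesssim1$, and we discard as in Lemma \ref{basic}. Specifying $W$ is the
same as specifying $n$ and the point $\mathbf w\in\bP^2(\zed/n)$ with
$g^{-1}\fn^{-1}\fe=\zed^3+\zed\mathbf w/n$. For $\fq=\beta\fe^{-1}$ prime to
$\ell$,
\[
 \beta\big(R+\ell(\fq\fn_i)^{-1}\big)=gL_i,\qquad
 L_i=U_i+\zed\,\ell\mathbf w/n_i,\qquad gU_i=\beta R+\ell\fg_i^{-1}\fe.
\]
The lattice $U_i$ depends on $\beta$ only modulo $\ell\fe$, and it agrees with
$\zed^3$ at the primes dividing $n$. There are $\lesssim1$ possibilities for
$\ell$, for the class $\beta_0$ of $g^{-1}\beta$ modulo $\ell$, and for the
$U_i$. Moving $g$ by $\eta$ changes each summand by $\lesssim\eta$, so we may
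also take $g$ from a fixed set of $\lesssim1$ matrices. We fix all these data,
independently of $K$. It remains to save a fixed power of $B$ in
$\sum m(W)|\Sigma(W)|$, where
\[
 \Sigma(W)=\sum_{\substack{\beta\in\zed^3\\ \beta\equiv\beta_0\bmod\ell}}
 w(g\beta/J^{1/3})\Psi_\beta(\mathbf w).
\]
Here $\Psi_\beta$ is the product of the $\phi(gL_i/g\beta)$, with the second
factor conjugated. When $j=2$ we also sum over the factorizations $n=n_1n_2$.

\emph{The second moment.} For $p\mid n$, $\Psi_\beta$ depends on $\mathbf w$
modulo $p$ only through the line in $\bP^2(\zed/p)$ which joins $\mathbf w$ to
the point defined by $\beta$. (Coincidence of the two points counts as one more
value.) These lines index the superlattices of index $p$ of the projected
lattice. So by \eqref{cusp}, the average of $\Psi_\beta$ over $\mathbf w$ modulo
$d\mid n$ is $O(d^{-1/4+\epsilon})$. If $p\nmid\beta\times\beta'$, the joint law
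of the two lines for $\beta$ and $\beta'$ differs from the product of their laws
by a signed measure of total variation $O(1/p)$. Expanding over the primes gives
\[
 \bE_{\mathbf w}\Psi_\beta\overline{\Psi_{\beta'}}
 \ll n^\epsilon\sum_{d\mid n}\frac{(d,\beta\times\beta')}d\Big(\frac dn\Big)^{1/2}
 \ll n^{\epsilon-1/2}(n,\beta\times\beta').
\]
There are $\lesssim J$ parallel pairs $\beta,\beta'$. Hence
$\sum_W|\Sigma(W)|^2\lesssim N^{3j}J^2(J^{-1}+N^{-j/2})$. By Lemma \ref{basic},
\[
 \sum_Wm(W)|\Sigma(W)|\lesssim B^6JN^j
 \Big(\sE(N^j)\big(NB^{-3}+N^{-j/2}\big)\Big)^{1/2}.
\]
The quantity in large parentheses is $O(B^{-0.1})$ for $j=2$ throughout the
stated range, and for $j=1$ when $B^{0.9}\le N\le B^{2.4}$.

\emph{Small $N$.} Now let $j=1$. Let $g'$ be a balanced basis of $N^{1/3}gL_1$.
As before, we may replace $g'$ by one of $\lesssim1$ fixed matrices. Write
$\beta$ in a fixed balanced basis of $U_1$, and let $M$ be the matrix of the
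inclusion $U_1\subset L_1$. It has integer entries $\lesssim N^{1/3}$ and
determines $W$. Then
\[
 \Sigma(W)=\sum_{\beta\in\mathscr B}\Phi(M\beta),\qquad
 \Phi(b)=w\big(g'b/(NJ)^{1/3}\big)\phi(g'\zed^3/g'b),
\]
where $\mathscr B$ consists of the non-zero points of size $\lesssim J^{1/3}$ in
a fixed coset of a lattice. By Lemma \ref{fourier}, the Fourier series of $\Phi$
satisfies
\begin{equation}\label{norms}
 \|\widehat\Phi\|_\infty\lesssim B^2,\qquad
 \|\widehat\Phi\|_2\le\|\widehat\Phi\|_3\lesssim B^{3/2}.
\end{equation}
The sum of $\Phi$ over a coset is at most $\|\widehat\Phi\|_\infty$. If
$N\le B^{0.9}$, this gives $\Sigma(W)\lesssim JB^{-0.1}$.

\emph{The fourth moment.} Finally let $B^{2.4}\le N\le B^{2.56}$. Sum
$|\sum_\beta\Phi(M\beta)|^4$ over all integer matrices $M$ in a box of side
$\approx N^{1/3}$, and expand in quadruples $\beta_1,\dots,\beta_4$. A plane
spanned by vectors of size $\lesssim J^{1/3}$, with primitive normal $\eta$,
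contains $\lesssim J^{2/3}/|\eta|$ of them. So there are $\lesssim J^{8/3}$
quadruples of rank at most 2, and they contribute $\lesssim N^3J^{8/3}$.

For a quadruple of rank 3, the map $M\mapsto(M\beta_i)_i$ is injective. Expand
the indicator of the box in characters, with total mass $\lesssim1$, and extend
each character to $(\zed^3)^4$. The sum over $M$ becomes the mean of a product of
four translates of $\widehat\Phi$, or of its conjugate reflection, over the
compact group which annihilates the image. Let $\sum c_i\beta_i=0$ be the linear
relation. The group contains every $(c_1\vartheta,\dots,c_4\vartheta)$, so its
$i$th coordinate is uniformly distributed whenever $c_i\ne0$.

If three of the $c_i$ are non-zero, H\"older's inequality and \eqref{norms} give
$\lesssim\|\widehat\Phi\|_\infty\|\widehat\Phi\|_3^3\lesssim B^{13/2}$. Otherwise
two of the $\beta_i$ are parallel. There are $\lesssim J^3$ such quadruples, and
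each gives $\lesssim\|\widehat\Phi\|_\infty^2\|\widehat\Phi\|_2^2\lesssim B^7$.
Thus, summing over the $W$ which occur,
\[
 \sum_W|\Sigma(W)|^4\lesssim N^3J^4\big(J^{-4/3}+J^3B^{-5/2}+J^2B^{-2}\big).
\]
Now $\sum m|\Sigma|\le(\sum m)^{1/2}(\sum m^2)^{1/4}(\sum|\Sigma|^4)^{1/4}$, and
$\sE(N)\approx B/J$. Hence
\[
 \sum_Wm(W)|\Sigma(W)|\lesssim B^6JN
 \big(BJ^{-7/3}+J^2B^{-3/2}+JB^{-1}\big)^{1/4}.
\]
As $B^{0.44}\lesssim J\lesssim B^{0.6}$, the quantity in parentheses is
$\lesssim B^{-0.02}$.
\end{proof}

\begin{lemma}\label{critical}
If $\kappa$ is sufficiently small and $B^4/Z\le Y\le B^4Z$, then
$S(Y)\ll X^\epsilon(XY)^{1/2}/Z$.
\end{lemma}
\begin{proof}
By \eqref{roots} we may restrict \eqref{SY} to $u,v\le Z$. Then $q\approx B^5$,
and $(XY)^{1/2}\approx B^9$.

\emph{Reducible $y$.} The subrings of $\zed^3$ are acceptable by Lemma
\ref{counts}. Apart from them, the sum over reducible classes is half the sum
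over
\[
 y=x_2(bx_1^2+cx_1x_2+dx_2^2),\qquad b>0,\quad c\bmod2b.
\]
Here $D(y)=b^2\Delta$ with $\Delta=c^2-4bd$. Each $b$ gives
$O(X^\epsilon Y/b^2)$ forms, so we may assume $b\le Z$. Fix $b,u,v$ and
$q=q_1q_2$, where $q_1$ is the product of the primes of $q$ at which the root $r$
is $(1:0)$. Translate so that $r\equiv(0:1)\bmod q_2$. Then $q_2\mid d$, and $c$
runs modulo $2bq_2$. In fixed coordinates, $\phi$ is evaluated at the lattice
spanned by $(q_2,0)$ and $\frac{q_1}{2b}(c,\sqrt{|\Delta|})$.

The summand is thus $\omega_u(y)G(c,\Delta)$, where $G$ is smooth at scales
$\approx B^2$ in $c$ and $\approx B^4$ in $\Delta$. By \eqref{cusp}, $G$ has mean
zero in $c$. Let $c$ run modulo $2bq_2u$, and fix $c$ and $d$ modulo $u$. Poisson
summation in $d$ gives terms of size $\lesssim B^4/q_2$, with phases
$e(hc^2/4bq_2u)$ for $|h|\lesssim q_2/B^4$. The term $h=0$ is negligible after
summation in $c$. For $h\ne0$ the phase has second derivative $\lesssim B^{-4}$.
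Summing $c$ smoothly over intervals of length $B^2$, we see that only those $c$
contribute for which $hc/2bq_2$ is within $\lesssim B^{-2}$ of an integer. There
are $\lesssim q_2/B^2$ of them. So each $(q_1,q_2)$ contributes $\lesssim B^3$,
and the reducible forms contribute $\lesssim B^8$ in all.

\emph{Irreducible $y$.} By Lemma \ref{counts} we may assume that $y$ is an order
of index $i\le Z$ in a field $K\in\sF$. Fix $y$, $u$, $v$, $q_0=(q,i)$ and the
root modulo $q_0$. There are $\lesssim1$ choices for each field. Let $R$ be the
resulting suborder of index $q_0$ in $y$, and put $\ell=i^2uv$.

The cofactor $q'=q/q_0$ runs over square-free integers prime to $\ell$. The
subrings of index $q'$ in $R$ are the rings $\zed+q'(R+\ell\fq^{-1})$, with $\fq$
an ideal of $\sO_K$ of norm $q'$. It therefore suffices to prove, for a
sufficiently large absolute $A$ and any $Q_K\approx B^5$, that
\begin{equation}\label{mobius}
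 \sum_{K\in\sF}\Big|\sum_\fq\mu(\Nm\fq)F\big((\Nm\fq/Q_K)^2\big)\phi_R(\fq)\Big|
 \ll B^9Z^{-A}.
\end{equation}

We have $\mu\circ\Nm=\mu_K*h$, where $\mu_K$ is the M\"obius function of $K$, and
$h$ is divisor-bounded and supported on ideals of square-full norm. After
discarding, the argument of $h$ has norm $\lesssim1$. Let $\mu_0$ be the
restriction of $\mu_K$ to norms at most $B^{1.69}$. On norms up to $B^{5.07}$,
Heath-Brown's identity \cite{HB82} reads
\[
 \mu_K=3\mu_0-3\,\mu_0*\mu_0*1+\mu_0*\mu_0*\mu_0*1*1.
\]
Split each variable smoothly into dyadic ranges, and separate the variables in
$F$.

If a product of some of the variables has norm of size $N\in[B^{0.1},B^{1.7}]$,
apply Cauchy--Schwarz in $K$ and the complementary product, and then the second
part of Lemma \ref{sums}. Otherwise the variables of size below $B^{0.1}$ have
product below $B^{0.1}$, and all the others exceed $B^{1.7}$. The latter have
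smooth coefficients, and there are at most two of them. So one has size
$\gtrsim B^{2.45}$, and the first part of Lemma \ref{sums} applies. This proves
\eqref{mobius}.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}
Fix $\kappa$ as in Lemma \ref{critical}. There are $O(\log X)$ values of $Y$ in
Lemma \ref{sieve}. For $Y<X^{2/7-\kappa}$, that lemma gives
$S(Y)\ll X^{9/14-\kappa/2+\epsilon}$. For
$X^{2/7-\kappa}\le Y\le X^{2/7+\kappa}$, Lemma \ref{critical} gives the same
bound. For $Y>X^{2/7+\kappa}$, Lemma \ref{dual} gives
$S(Y)\ll X^{9/14-\kappa/5+\epsilon}$. The theorem follows with
$\delta=\kappa/6$.
\end{proof}

\end{document}
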